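\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1:}}
\DeclareMathOperator{\dist}{dist}

\title{Localization and coarsening in the symmetric zero-range process with random rates}
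\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the symmetric zero-range process on $\Z^d$ with random site-dependent rates, started above its critical density. We prove in every dimension that, up to an error of vanishing density, the configuration at a large time is the sum of the critical equilibrium and the solution of a static obstacle problem. In particular, the process converges locally to its maximal invariant measure. For $d=1$ we obtain the coarsening exponent predicted by Barma and Jain, together with the scaling limit of the condensates. For $d\geq 2$ we find an explicit formula for their heights. The proof builds on the monotonicity of support and the representation formula that Niethammer, R\"oger and Vel\'azquez established for a model of cell polarization.
\end{abstract}

\section{Introduction}

Condensation is the accumulation of a positive fraction of a conserved quantity on a vanishing fraction of the available space. It is common in transport through heterogeneous media: cars queue behind the slowest vehicle on a one-lane road, and jobs pile up at the slowest server of a closed network. In a large system the slowest place is not found at once. Every local bottleneck first collects a pile and later loses it to a slower one further away, so that the piles become fewer and higher.

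The standard model for this coarsening process is the zero-range process with quenched site disorder \cite{BFL96,KF96,Ev96}; see \cite{EH05} for a review. It can also be viewed as an infinite Jackson network \cite{Ja57} with random service rates.

\bigskip
We first describe the model. Let $P$ be the transition kernel of the simple random walk on $\Z^d$, $d\geq1$, and let $\Delta=P-I$. The disorder is a family $h(x)$, $x\in\Z^d$, of i.i.d.\ random variables with values in a bounded interval $(0,\bar h]$. We assume that
\begin{equation}\label{eq:tail}
 F(s):=\P(h(0)\leq s)\sim\kappa s^a\quad\text{as }s\downarrow0,\qquad\text{with }\kappa>0,\ a>1 .
\end{equation}
An occupied site $x$ sends a particle to a uniformly chosen neighbour at rate $b(x)=1+h(x)$. Thus, given $h$, the process $(\eta_t)_{t\geq0}$ has the generator
\begin{equation}\label{eq:gen}
 \mathcal Lf(\eta)=\sum_{x,y}b(x)\one_{\{\eta(x)>0\}}P(x,y)\big(f(\eta-\delta_x+\delta_y)-f(\eta)\big).
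\end{equation}
Its maximal invariant measure $\nu_c$ is the product of the geometric laws $\nu_c(\zeta(x)\geq k)=b(x)^{-k}$, which have means $1/h(x)$. The condition $a>1$ says precisely that the critical density $\rho_c:=\E[1/h(0)]$ is finite. We take the $\eta_0(x)$ i.i.d., independent of $h$, with finite variance and with mean $\rho$, and we assume
\begin{equation}\label{eq:super}
 \sigma:=\rho-\rho_c>0 .
\end{equation}
Constant and Poisson initial data are typical examples.

Two questions arise. The first is whether $\eta_t$ converges locally to $\nu_c$. For one-dimensional nearest-neighbour walks with a drift this was proved in \cite{AFGL00,BMRS17}. For general walks Ferrari and Sisko \cite{FS07} showed that every limit point is dominated by $\nu_c$. This gives convergence if the initial law already dominates $\nu_c$, but data with finite mean that are i.i.d.\ and independent of $h$ never do.

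The second question is where the excess density $\sigma$ goes, and how fast. For the totally asymmetric walk on $\Z$ the length scale $t^{a/(a+1)}$ was predicted in \cite{KF96}, and rigorous results were obtained in \cite{SK99,GKS04}. For the symmetric walk on $\Z$, Barma and Jain \cite{BJ02} predicted from a local equilibrium argument and from simulations that relaxation over a distance $L$ takes a time $L^z$, with
\begin{equation}\label{eq:z}
 z=2+\frac1a .
\end{equation}
Their argument applies for $a>2$, and they suggested that the behaviour differs for $a<2$. To our knowledge, both questions have remained open for the symmetric walk in every dimension.

\medskip
In this paper we answer both of them. In Section \ref{S.loc} we show that the excess mass localizes on the slowest sites. Section \ref{S.limit} contains the main result, Theorem \ref{T.main}. It states that
\[
 \E\big|\eta_t(0)-\zeta_t(0)-u_t(0)\big|\leq t^{-c}\qquad\text{for large }t ,
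\]
where $\zeta$ is a stationary process with law $\nu_c$, and $u_t$ solves an obstacle problem in which time is only a parameter. Convergence to $\nu_c$ is an immediate consequence (Corollary \ref{C.local}).

In Section \ref{S.dist} we evaluate $u_t$. For $d=1$ the distances between the piles and their heights grow like $t^{1/z}$ with $z$ as in \eqref{eq:z}, for all $a>1$. The rescaled piles converge to the cell lengths of a Poisson--Laguerre tessellation (Theorem \ref{T.one}). For $d\geq2$ the pile at $x$ is asymptotically
\begin{equation}\label{eq:profile}
 \sigma\,\frac{(\lambda(t)-h(x))_+}{\E(\lambda(t)-h(0))_+},
\end{equation}
with an explicit threshold $\lambda(t)$ (Theorem \ref{T.high}). It has order $t^{-1/(a+1)}$ for $d\geq3$ and carries a logarithmic correction for $d=2$.

The guiding idea is due to Niethammer, R\"oger and Vel\'azquez \cite[Section 3]{NRV26}. On a slow time scale they reduce a model of cell polarization to a mass-conserving system of the form
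\begin{equation}\label{eq:NRV}
 \partial_tu=-f\xi+\mathcal P(f\xi),\qquad u\geq0,\quad0\leq\xi\leq1,\quad u\xi=u,
\end{equation}
where $f>0$ is given and $\mathcal P$ is a positive, mass-preserving operator. By an $L^1$-comparison with a frozen state they show that the support of $u$ shrinks. The equation can then be integrated in time, and the limit distribution of the mass is a normalized truncation of the signal, just as in \eqref{eq:profile}. We find that the excess particles follow \eqref{eq:NRV} with $f=h$ and $\mathcal P=P$. The comparison with a frozen state has a stochastic counterpart (Proposition \ref{P.mono}), and the shrinking support is what makes the static problem solve the evolution (Lemma \ref{L.limit}).

The new difficulty is that the excess is a random perturbation of a critical background, whose variance is infinite for $a\leq2$. We control it in the $H^{-1}$ norm, a method used for particle systems for instance in \cite{GQ00}. To obtain a pointwise inequality we compare with an equilibrium in which the slow sites have been made slower still. We also mention two related works. An integrated formula for piles appears in the study \cite{MS19} of the process without disorder on the complete graph, and obstacle problems for integrated fluxes are familiar from sandpile models \cite{LP10}.

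A notable feature of the result is that the initial state is remembered only through $\sigma$: the location and the size of every pile are asymptotically functions of the disorder alone. Our statements concern the infinite lattice and hold in mean over the disorder. We do not treat walks with a drift, or relaxation times in finite volume.

\section{Localization of the excess mass}\label{S.loc}

The symbols $\P$ and $\E$ include the average over the disorder. All random fields and random sets below are jointly stationary under the shifts of $\Z^d$. We abbreviate
\[
 \E[f]=\E[f(0)],\qquad \E[f;A]=\E[f(0)\one_{\{0\in A\}}],\qquad \P(A)=\P(0\in A).
\]
We often use that $\E\sum_yk(0,y)=\E\sum_yk(y,0)$ for a shift-covariant kernel $k$ that is nonnegative or absolutely summable in mean. Constants $C,c>0$ depend only on $d$ and on the laws of $h(0)$ and $\eta_0(0)$. We set $\theta:=\frac12\min\{1,a-1\}$, so that $\E[h^{-1-\theta}]<\infty$.

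For $0<\delta\leq1$ let
\[
 \tau(\delta):=\begin{cases}\delta^{-2a},&d=1,\\ \delta^{-a}\log(e/\delta),&d=2,\\ \delta^{-a},&d\geq3,\end{cases}
\]
and define $\omega=\omega(t)$ for $t\geq1$ by
\begin{equation}\label{eq:omega}
 t\omega=\tau(\omega).
\end{equation}
The function $\delta\tau(\delta)$ is decreasing. For large $t$ we have $\omega^{-a}\leq t\omega$ and $\omega\leq t^{-1/(2a+1)}$.

\begin{remark}\label{R.coupling}
We construct all processes from one graphical representation. Each site $x$ carries an independent Poisson process of marks $(s,y,w)$, with intensity $ds\otimes P(x,y)\otimes dw$ and $0<w\leq\bar h+2$. A process with rates $b'\leq\bar h+2$ moves a particle from $x$ to $y$ at such a mark if and only if $w\leq b'(x)\one_{\{\eta(x)>0\}}$. Infinite piles are allowed. Over a short time interval the marks link the sites into finite clusters, so the process is well defined and each $\eta_s(x)$ depends on finitely many sites. Moreover
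\begin{equation}\label{eq:crude}
 \eta_s\leq\eta_0+N_s,
\end{equation}
where $N_s(x)$ counts the marks pointing to $x$ up to time $s$. These are i.i.d.\ Poisson variables with mean $(\bar h+2)s$. We need three standard facts.
\begin{enumerate}
\item \emph{Mass conservation.} If $\E[\eta_0]<\infty$, then $\E[\eta_s]$ is constant, by stationarity.
\item \emph{$L^1$-contraction.} Let $\eta,\eta'$ have rates $b',b''$ and let $\E[\eta_0]<\infty$. Assume that at each site either $b'=b''$, or $\eta'_0=\infty$ and $b'\leq b''$. Then $s\mapsto\E(\eta_s-\eta_s')_+$ is nonincreasing. Indeed, a mark used by both processes, or by $\eta'$ only, does not increase $(\eta-\eta')_+$ anywhere. A mark used by $\eta$ only lowers it by one at $x$ and raises it by at most one at $y$. In particular, order is preserved.
\item \emph{Equilibria.} Let $b'\geq\alpha>0$. The product law with tails $(\alpha/b'(x))^k$, which has an infinite pile wherever $b'=\alpha$, is invariant for the rates $b'$. In a finite box surrounded by infinite piles of rate $\alpha$ this is Jackson's product formula \cite{Ja57}, and the general case follows by enlarging the box. We call the corresponding stationary process the equilibrium with \emph{flux} $\alpha$. The initial states of all equilibria are generated monotonically from one independent family of uniform variables.
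\end{enumerate}
\end{remark}

From now on $\zeta$ is the equilibrium with rates $b$ and flux $1$, so that $\zeta_t$ has law $\nu_c$ given $h$. Let $\eta^+$ be the process with rates $b$ started from $\eta_0+\zeta_0$, and put $e_t:=\eta_t^+-\zeta_t$. By Remark \ref{R.coupling},
\begin{equation}\label{eq:e}
 (\eta_t-\zeta_t)_+\leq e_t,\qquad\E[e_t]=\rho .
\end{equation}

Let $(X_n)$ be a discrete-time simple random walk, with law $P_0$ and expectation $E_0$ when started at $0$. We write $T_\delta$ for its hitting time of $S_\delta:=\{h\leq\delta\}$, and $G_\delta(x,y)$ for the Green function of the walk killed on $S_\delta$. This kernel is symmetric and vanishes if $x$ or $y$ lies in $S_\delta$.

\begin{lemma}\label{L.hit}
For $0<\delta\leq1$ and $m\geq1$ we have
\[
 \E\big[(E_0T_\delta)^m\big]\leq C_m\tau(\delta)^m,\qquad\E\,G_\delta(0,0)\leq C\delta^a\tau(\delta).
\]
\end{lemma}

\begin{proof}
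Let $p=F(\delta)\geq c\delta^a$, let $R_n$ be the number of distinct sites among $X_0,\dots,X_n$, and let $g_n=\sum_{k\leq n}P^k(0,0)$. Up to a constant, $g_n$ is bounded by $\sqrt{n+1}$ for $d=1$, by $\log(n+2)$ for $d=2$, and by $1$ for $d\geq3$. The strong Markov property gives $E_0R_n\geq(n+1)/g_n$ and $E_0R_n^2\leq2(E_0R_n)^2$. By the Paley--Zygmund inequality, $R_n\geq(n+1)/(2g_n)$ with probability at least $1/8$.

For an integer $j\geq1$ take $n=\lceil Cj^2\tau(\delta)\rceil$, with $C$ so large that $(n+1)/(2g_n)\geq j/p$. Considering $j$ consecutive pieces of the walk we find
\[
 \E P_0(T_\delta>jn)=E_0(1-p)^{R_{jn}}\leq e^{-j}+(7/8)^j .
\]
Together with Jensen's inequality this proves the first bound. For the second one, cut time into intervals of length $N=\lceil\tau(\delta)\rceil$. This gives $G_\delta(0,0)\leq g_N(1+E_0T_\delta/N)$, and $g_N\leq C\delta^a\tau(\delta)$.
\end{proof}

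The next estimate says that, on average in time, the excess sits where $h$ is small.

\begin{lemma}\label{L.apriori}
For all $t>0$ and all $0<\delta\leq1$ with $F(\delta)\leq\frac12$ we have
\begin{equation}\label{eq:apriori}
 \int_0^t\E[he_s]\,ds\leq C\big(t\delta+\tau(\delta)\big).
\end{equation}
In particular, the left-hand side is at most $Ct\omega(t)$ for large $t$.
\end{lemma}

\begin{proof}
In this proof we write $S=S_\delta$, $G=G_\delta$, $\eta=\eta^+_s$ and $\phi=b\one_{\{\eta>0\}}$. Define
\[
 Q(s):=\frac12\E\sum_yG(0,y)\,\eta(0)\big(\eta(y)-\one_{\{y=0\}}\big)+\E\sum_yG(0,y)\eta(y)\ \geq0 .
\]
Given $S$, the variables $\eta_0^+(x)$, $x\notin S$, are i.i.d. Their mean is at most $C$, and their second moment is at most $C+C\E[h^{-2};S^c]\leq C/\delta$. Since $\sum_yG(0,y)=E_0T_\delta$, Lemma \ref{L.hit} yields
\[
 Q(0)\leq C\tau(\delta)+C\delta^{a-1}\tau(\delta)\leq C\tau(\delta).
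\]
By \eqref{eq:crude} the same argument shows that all sums below converge absolutely in mean, locally uniformly in $s$.

From \eqref{eq:gen} we obtain $\mathcal L\eta(y)=\Delta\phi(y)$ and
\[
 \mathcal L\big[\eta(x)(\eta(y)-\one_{\{x=y\}})\big]
 =\sum_z\phi(z)\Big((\eta(x)-\one_{\{z=x\}})\Delta(z,y)+(\eta(y)-\one_{\{z=y\}})\Delta(z,x)\Big).
\]
By stationarity and the symmetry of $G$, the two terms on the right contribute equally to $Q'$. If $0\notin S$, then $\sum_yG(0,y)\Delta(y,z)=H(0,z)-\one_{\{z=0\}}$, where $H(0,\cdot)$ is the law of $X_{T_\delta}$. Therefore
\[
 Q'(s)=\E\big[\eta H\phi-(\eta-1)\phi;\,S^c\big]+\E\big[H\phi-\phi;\,S^c\big]=\E\big[(\eta+1)H\phi-b\eta;\,S^c\big],
\]
where we used $\eta\phi=b\eta$. Now $H\phi\leq1+\delta$, and $\E[h\zeta_s\mid h]=1$. Hence
\[
 Q'(s)\leq\E\big[1-h\eta+\delta(\eta+1);\,S^c\big]\leq-\E[he_s;S^c]+C\delta .
\]
We integrate in time and add the bound $\E[he_s;S]\leq\delta\rho$. The last claim is the case $\delta=\omega(t)$.
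\end{proof}

To pass from time averages to fixed times we show that the excess does not return to sites that it has left. This is the counterpart of \cite[Proposition 3.2]{NRV26}.

\begin{proposition}[Monotonicity of support]\label{P.mono}
For $0<\delta\leq1$ and $0\leq s\leq t$ we have
\[
 \E[e_t;h>2\delta]\leq\E[e_s;h>\delta]+C\delta^\theta .
\]
Consequently, for large $t$ and all $0<\delta\leq1$,
\begin{equation}\label{eq:loc}
 \E[e_t;h>2\delta]\leq C\Big(\frac{\omega(t)}{\delta}+\delta^\theta\Big).
\end{equation}
\end{proposition}

\begin{proof}
We freeze the sites of $S_\delta$. More precisely, let $\zeta^\delta$ be the equilibrium with rates $\max\{b,1+\delta\}$ and flux $1+\delta$. It is infinite on $S_\delta$, and $\zeta^\delta\geq\zeta$ at all times. By the $L^1$-contraction,
\[
 \E(\eta^+_t-\zeta^\delta_t)_+\leq\E(\eta^+_s-\zeta^\delta_s)_+\leq\E[e_s;h>\delta].
\]
On the other hand,
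\[
 \E[\zeta_t^\delta-\zeta_t;h>2\delta]=\E\Big[\frac{1+\delta}{h-\delta}-\frac1h;\,h>2\delta\Big]
 \leq C\,\E\Big[\frac{\delta}{h^2};\,h>2\delta\Big]\leq C\delta^\theta\,\E[h^{-1-\theta}].
\]
Adding these bounds gives the first claim. By Lemma \ref{L.apriori} there is a time $s\leq t$ with $\E[he_s]\leq C\omega(t)$, and \eqref{eq:loc} follows.
\end{proof}

\section{The limit system and the representation formula}\label{S.limit}

We now determine how the excess is shared among the slow sites. For jointly stationary, square integrable fields we write
\[
 \langle f,f'\rangle=\E[ff'],\qquad\|f\|^2=\langle f,f\rangle,\qquad
 \calD(f)=-\langle f,\Delta f\rangle=\frac1{4d}\sum_{|y|=1}\E\big(f(y)-f(0)\big)^2 .
\]
For $\mu>0$ the operator $K_\mu=(\mu-\Delta)^{-1}$ is the convolution with a positive summable kernel, which we also denote by $K_\mu$. We put $[z]_\mu^2=\langle z,K_\mu z\rangle$ and $[z]_0=\lim_{\mu\downarrow0}[z]_\mu\in[0,\infty]$. For every $\mu\geq0$, the number $[z]_\mu$ is the best constant in
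\begin{equation}\label{eq:dual}
 |\langle z,f\rangle|\leq[z]_\mu\big(\calD(f)+\mu\|f\|^2\big)^{1/2}.
\end{equation}
For a finitely supported function $\chi$ let $\calE(\chi)=-\sum_x\chi(x)\Delta\chi(x)$. If $(\chi_x)_{x\in\Z^d}$ is a shift-covariant family of nonnegative functions, uniformly bounded and supported within a fixed distance of $x$, then
\begin{equation}\label{eq:max}
 \calD\big(\max_x\chi_x\big)\leq\E\,\calE(\chi_0).
\end{equation}
Indeed, along each edge the squared increment of the maximum is at most the sum of the squared increments.

\subsection{The limit system}

Suppose that $u$ solves \eqref{eq:NRV} with $f=h$, $\mathcal P=P$ and $u_0=\sigma$, and that its support shrinks. Then $\Psi_t=\int_0^th\xi_s\,ds$ satisfies $u_t=\sigma+\Delta\Psi_t$ and $\Psi_t\leq th$, with equality where $u_t>0$. This is the integration that leads to \cite[Corollary 3.3]{NRV26}. We take its outcome as a definition:
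\begin{equation}\label{eq:obstacle}
 \Psi_t:=\max\big\{\Phi:\Z^d\to\R\ :\ \Phi\leq th,\ \sigma+\Delta\Phi\geq0\big\},\qquad u_t:=\sigma+\Delta\Psi_t .
\end{equation}

\begin{lemma}[Limit system]\label{L.limit}
The pointwise maximum in \eqref{eq:obstacle} exists and is a shift-covariant measurable function of $h$. It has the following properties.
\begin{enumerate}
\item We have $0\leq\Psi_t\leq th$, $u_t\geq0$ and $\E[u_t]=\sigma$. Moreover $\Psi_t=th$ on $\{u_t>0\}$.
\item The map $t\mapsto\Psi_t(x)$ is concave and nondecreasing, and the contact set $\{\Psi_t=th\}$ decreases in $t$. The right derivative $\psi_t$ of $\Psi_t$ satisfies, for $t>0$,
\begin{equation}\label{eq:system}
 \partial_tu_t=\Delta\psi_t,\qquad0\leq\psi_t\leq\Psi_t/t\leq h,\qquad u_t\psi_t=u_th .
\end{equation}
\item For large $t$ and $m\geq1$ we have $\E[\Psi_t^m]\leq C_m(t\omega)^m$ and $\E[hu_t]\leq C\omega$.
\end{enumerate}
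\end{lemma}

\begin{proof}
Iterate the monotone map $\Phi\mapsto\min\{th,\sigma+P\Phi\}$, starting from $th$. The iterates decrease and dominate every admissible function, in particular $0$. Their limit is a fixed point, and hence it is the maximum in \eqref{eq:obstacle}. The fixed point equation and stationarity give (1).

A function that is admissible at one time is admissible at all later times. A convex combination of functions admissible at times $t_1$ and $t_2$ is admissible at the corresponding combination of $t_1$ and $t_2$. Thus $\Psi_t(x)$ is nondecreasing and concave. Since $\Psi_0=0$, the quotient $\Psi_t/t$ is nonincreasing and dominates $\psi_t$, and the contact set decreases. If $u_t(x)>0$, then $u_s(x)>0$ for $s$ close to $t$. Hence $\Psi_s(x)=sh(x)$ for these $s$, and $\psi_t(x)=h(x)$. This proves (2).

Since $\Psi_t(X_n)+\sigma n$ is a submartingale and $\Psi_t$ is bounded, we have $\Psi_t(0)\leq t\omega+\sigma E_0T_\omega$. The moment bounds now follow from Lemma \ref{L.hit} and \eqref{eq:omega}. Finally,
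\[
 t\,\E[hu_t]=\langle u_t,\Psi_t\rangle=\sigma\E[\Psi_t]-\calD(\Psi_t)\leq Ct\omega.\qedhere
\]
\end{proof}

\subsection{The representation formula for the particle system}

We can now state the main result.

\begin{theorem}[Representation formula]\label{T.main}
Let $d\geq1$ and assume \eqref{eq:tail} and \eqref{eq:super}. There is $c>0$ such that for all large $t$
\[
 \E\big|\eta_t-\zeta_t-u_t\big|\leq t^{-c}.
\]
\end{theorem}

The main work is an estimate in a weak norm for slightly modified processes.

\begin{proposition}[Stability]\label{P.stab}
There is $c_0\in(0,1)$ with the following property. For every large $t$ there are a process $\tilde\eta$ with rates $b$, a field $\tilde h>0$ determined by $h$, and an equilibrium $\tilde\zeta$ with rates $1+\tilde h$ and flux $1$, such that
\begin{gather}
 \E|\tilde\eta_t-\eta_t|+\E\big|\tilde h^{-1}-h^{-1}\big|\leq C\omega^{c_0},\label{eq:stab1}\\
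 \big[\tilde\eta_t-\tilde\zeta_t-u_t\big]_0^2\leq C\omega^{c_0}\,t\omega .\label{eq:stab2}
\end{gather}
\end{proposition}

\begin{proof}
Throughout the proof $\omega=\omega(t)$. We fix
\[
 \eps=\frac{a-1}{2(a+d+3)},\qquad\beta=\frac{\eps\theta}4,\qquad
 \delta=\omega^{1-\eps},\qquad\gamma=\omega^{1+\eps},\qquad R=\lceil\omega^{-\eps}\rceil,\qquad S=S_\delta,
\]
and we prove the claim with $c_0=\beta/2$.

\step{1} We define the modified processes. Let $\tilde h=\gamma$ on $S$ and $\tilde h=h$ on $S^c$, and let $\tilde\zeta$ be the corresponding equilibrium. By the monotone construction of the initial states and the choice of $\eps$,
\begin{equation}\label{eq:htilde}
 \E|\tilde\zeta_0-\zeta_0|=\E|\tilde h^{-1}-h^{-1}|\leq\frac{F(\delta)}\gamma+\E[h^{-1};S]\leq C\omega^\theta .
\end{equation}
Since $\tilde h\geq\gamma$, we also have $\|\tilde\zeta_s\|^2\leq C\E[\tilde h^{-2}]\leq C/\gamma$.

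Next we adjust the initial datum so that it has the right mass on a small scale. With an independent uniform variable $U$ on $[0,1]$ put
\[
 k(x)=\lfloor\sigma(x_1+1)+U\rfloor-\lfloor\sigma x_1+U\rfloor .
\]
This is a stationary field of nonnegative integers, and $k-\sigma$ is a discrete $x_1$-derivative of a stationary field with values in $[0,1)$. Hence $[k-\sigma]_0\leq C$, and $|\sum_B(k-\sigma)|\leq R^{d-1}$ for every cube $B$ of side $R$.

Tile $\Z^d$ by such cubes, with an independent and uniformly distributed offset. In each cube add or remove, by a fixed rule, the least number of particles that turns $\eta_0$ into a configuration $\tilde\eta_0$ with
\[
 \sum_B\tilde\eta_0=\sum_B(\tilde\zeta_0+k).
\]
The variables $\zeta_0(x)+\sigma-\eta_0(x)$ are i.i.d.\ and centered, with a finite moment of order $1+\theta$. For independent centered variables one has $\E|\sum Y_i|^{1+\theta}\leq2\sum\E|Y_i|^{1+\theta}$, see \cite{vBE65}. Using also the $L^1$-contraction, we obtain for all $s\geq0$
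\begin{equation}\label{eq:close}
 \E|\tilde\eta_s-\eta_s|\leq\E|\tilde\eta_0-\eta_0|\leq C\omega^\theta+R^{-1}+CR^{-d\theta/(1+\theta)}\leq C\omega^{2\beta}.
\end{equation}
Together with \eqref{eq:htilde} this proves \eqref{eq:stab1}.

Let $z_s=\tilde\eta_s-\tilde\zeta_s-u_s$. The condition on the cube sums gives $\|\tilde\eta_0\|^2\leq CR^d/\gamma$. As $\tilde\eta_0-\tilde\zeta_0-k$ has sum zero in each cube, the Poincar\'e inequality on cubes and \eqref{eq:dual} yield
\begin{equation}\label{eq:z0}
 [z_0]_0^2\leq CR^{d+2}/\gamma\leq C\omega^{-1-(d+3)\eps}\leq C\omega^{\theta-a}\leq C\omega^\theta\,t\omega .
\end{equation}

\step{2} We derive an energy inequality. Put
\[
 \tilde e=\tilde\eta-\tilde\zeta,\qquad q=(1+h)\one_{\{\tilde\eta>0\}}-(1+\tilde h)\one_{\{\tilde\zeta>0\}} .
\]
Marks at $x$ that are used by exactly one of the two processes occur at rate $|q(x)|$. Each of them moves the amount $\operatorname{sign}q(x)$ of $\tilde e$ from $x$ to a uniformly chosen neighbour. We apply Dynkin's formula to the products in $[z_s]_\mu^2=\sum_yK_\mu(y)\E[z_s(0)z_s(y)]$. This is justified because $\|z_s\|$ is bounded on $[0,t]$ by \eqref{eq:crude}. With \eqref{eq:system} we get, for almost every $s$,
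\[
 \frac{d}{ds}\frac12[z_s]_\mu^2=\big\langle K_\mu z_s,\Delta(q_s-\psi_s)\big\rangle+\big(1-\mu K_\mu(0)\big)\E|q_s| .
\]
Here $1-\mu K_\mu(0)=-\Delta K_\mu(0)$ is the mean quadratic contribution of one jump.

The operator $\Delta K_\mu=\mu K_\mu-I$ is a contraction, and $q_s-\psi_s$ is bounded. Hence $[z_s]_\mu$ is bounded uniformly in $\mu>0$ and $s\leq t$. Since $|\mu\langle K_\mu z,f\rangle|\leq\sqrt\mu\,[z]_\mu\|f\|$, we can let $\mu\downarrow0$ and obtain
\[
 \frac12[z_t]_0^2\leq\frac12[z_0]_0^2+\int_0^t\E\big[|q_s|-z_s(q_s-\psi_s)\big]\,ds .
\]
The fields $u_s$ and $\psi_s$ are determined by $h$. As $\tilde\zeta$ has flux $1$, we have $\E[q_s\mid h]\leq(1+h)-1=h$. The identity $u_s\psi_s=u_sh$ therefore gives $\E[u_s(q_s-\psi_s)]\leq0$. We conclude that
\begin{equation}\label{eq:energy}
 \frac12[z_t]_0^2\leq\frac12[z_0]_0^2+\int_0^t\E[W_s]\,ds,\qquad W:=|q|-\tilde eq+\tilde e\psi .
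\end{equation}

\step{3} We estimate $W$ on $S$, where $0\leq\psi\leq h\leq\delta$ and $\tilde h=\gamma\leq\delta$. There are three cases.
\begin{itemize}
\item If $\tilde\eta>0$ and $\tilde\zeta>0$, then $q=h-\gamma$. Hence $W=|h-\gamma|+\gamma\tilde e-(h-\psi)\tilde e\leq\delta+\gamma\tilde\eta+\delta\tilde\zeta$.
\item If $\tilde\eta>0=\tilde\zeta$, then $q=b$ and $\tilde e\geq1$. Hence $W=b-\tilde e(b-\psi)\leq\psi\leq\delta$.
\item If $\tilde\eta=0$, then either $W=0$, or $q=-(1+\gamma)$ and $\tilde e\leq-1$. Hence $W\leq0$.
\end{itemize}
Consequently
\begin{equation}\label{eq:onS}
 \E[W_s;S]\leq\delta F(\delta)\big(1+\gamma^{-1}\big)+C\gamma\leq C\omega^{1+\eps}.
\end{equation}

\step{4} On $S^c$ the two processes have the same rates. There $q\neq0$ only if exactly one of them is empty, and then $\tilde eq\geq|q|$. Thus $W\leq\tilde e\psi$ on $S^c$.

Let $\mathcal B=\{\Psi_t>t\omega^{1-\beta}\}$. By Lemma \ref{L.limit} we have $\P(\mathcal B)\leq C_m\omega^{m\beta}$ for every $m$. Both $t$ and $\sup_{s\leq t}\|\tilde\eta_s\|$ are bounded by a power of $1/\omega$. So the Cauchy--Schwarz inequality gives
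\begin{equation}\label{eq:bad}
 \int_0^t\E[\tilde e_s\psi_s;S^c\cap\mathcal B]\,ds\leq\bar h\,t\sup_{s\leq t}\|\tilde\eta_s\|\,\P(\mathcal B)^{1/2}\leq C .
\end{equation}

The set $A=S^c\setminus\mathcal B$ is determined by $h$. On $A$, the fields $\tilde\zeta_s$ and $\zeta_s$ have the same conditional mean $1/h$. By \eqref{eq:e} we deduce
\[
 \E[\tilde e_s\psi_s;A]=\E[(\tilde\eta_s-\zeta_s)\psi_s;A]\leq\E\big[|\tilde\eta_s-\eta_s|\psi_s;A\big]+\E[e_s\psi_s;A].
\]
Moreover, by Lemma \ref{L.limit} we have $\psi_s\leq\min\{h,\,t\omega^{1-\beta}/s\}$ on $A$ for $s\leq t$. With \eqref{eq:close} this yields
\begin{equation}\label{eq:pert}
 \int_0^t\E\big[|\tilde\eta_s-\eta_s|\psi_s;A\big]\,ds\leq C\omega^{2\beta}\big(1+t\omega^{1-\beta}\log t\big)\leq C\omega^{\beta/2}\,t\omega .
\end{equation}

For the remaining term we split the time integral at $s_0=\omega^{\eps/2}t$. On $[0,s_0]$ we use $\psi_s\leq h$ and apply \eqref{eq:apriori} with the threshold $\omega^{1-\eps/4}$, noting that $\tau(\omega^{1-\eps/4})\leq\omega^{\eps/4}\tau(\omega)$. For $s\geq s_0$ we have $\psi_s\leq\omega^{1-\beta-\eps/2}\leq\omega^{\eps/2-\beta}h$ on $A$, because $h>\delta$ there. Lemma \ref{L.apriori} thus gives
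\begin{equation}\label{eq:liquid}
 \int_0^t\E[e_s\psi_s;A]\,ds\leq C\big(\omega^{\eps/4}+\omega^{\eps/2-\beta}\big)t\omega .
\end{equation}
Inserting \eqref{eq:z0} and \eqref{eq:onS}--\eqref{eq:liquid} into \eqref{eq:energy} proves \eqref{eq:stab2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.main}]
The field $\eta_t-\zeta_t-u_t$ has mean $\rho-\rho_c-\sigma=0$. It therefore suffices to bound the mean of its positive part by a positive power of $\omega$. Let
\[
 \nu=\frac{c_0}{4a},\qquad S'=\{h\leq2\omega^{1-\nu}\},\qquad p=\P(S')\leq C\omega^{a-a\nu}.
\]
Outside $S'$ the positive part is at most $e_t$, and the required bound is \eqref{eq:loc}. In view of \eqref{eq:stab1} it remains to estimate
\[
 \E[\tilde\eta_t-u_t;A],\qquad A:=S'\cap\{\tilde\eta_t>u_t\}.
\]

Let $r=1$ if $d\geq2$, and $r=\lceil\omega^{-a+2a\nu}\rceil$ if $d=1$. For $x\in S'$ put $r_x=\min\{r,\dist(x,S'\setminus\{x\})\}$, where we use the graph distance. Define
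\[
 f(y)=\max_{x\in A}\Big(1-\frac{\dist(x,y)}{r_x}\Big)_+ .
\]
Then $0\leq f\leq1$, and $f=1$ on $A$ while $f=0$ on $S'\setminus A$. Furthermore $f$ vanishes outside $N=\{\dist(\cdot,S')<r\}$, and $\P(N)\leq2rp\leq C\omega^{a\nu}$.

By \eqref{eq:max} we have $\calD(f)\leq p$ if $d\geq2$. If $d=1$, then given $0\in S'$ each value $r_0<r$ has probability at most $2p$, so that
\[
 \calD(f)\leq\E[1/r_0;S']\leq p/r+2p^2\log(er).
\]
In all cases $t\omega\,\calD(f)\leq C\omega^{-3a\nu}$. With $z_t=\tilde\eta_t-\tilde\zeta_t-u_t$ we now have
\[
 \E[\tilde\eta_t-u_t;A]\leq\langle\tilde\eta_t,f\rangle-\E[u_t;A]\leq\langle z_t,f\rangle+\E[\tilde\zeta_t;N]+\E[u_t;(S')^c].
\]
By \eqref{eq:dual} and \eqref{eq:stab2}, the first term on the right is at most $C\omega^{c_0/8}$. The second one equals $\E[\tilde h^{-1};N]$. By \eqref{eq:stab1} and H\"older's inequality it is at most $C\omega^{c_0}+C\P(N)^{\theta/(1+\theta)}$. The third one is at most $\omega^{\nu-1}\E[hu_t]\leq C\omega^\nu$. This completes the proof.
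\end{proof}

\begin{corollary}[Convergence to the maximal invariant measure]\label{C.local}
There is $c>0$ such that $\P(\eta_t\neq\zeta_t)\leq t^{-c}$ for large $t$. Hence, for every finite $\Lambda\subset\Z^d$,
\[
 \E\,\big\|\P(\eta_t|_\Lambda\in\cdot\mid h)-\nu_c|_\Lambda\big\|_{\mathrm{TV}}\leq|\Lambda|\,t^{-c}.
\]
\end{corollary}

\begin{proof}
Since $\Psi_t=th$ on $\{u_t>0\}$, Lemma \ref{L.limit} gives
\[
 \P(u_t>0)\leq F(\sqrt\omega)+\P(\Psi_t>t\sqrt\omega)\leq C\sqrt\omega .
\]
Where $u_t=0$ and $\eta_t\neq\zeta_t$ we have $|\eta_t-\zeta_t-u_t|\geq1$. The first claim now follows from Theorem \ref{T.main}, and the second from a union bound.
\end{proof}

\section{The limit distribution of the excess mass}\label{S.dist}

Theorem \ref{T.main} reduces the coarsening process to the static problem \eqref{eq:obstacle}. We now solve this problem for large $t$.

\paragraph{Dimension one.}
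Let $\Pi=\{(X_i,Y_i)\}$ be a Poisson process on $\R\times[0,\infty)$ with intensity $dX\otimes aY^{a-1}dY$. Its Laguerre cells are the possibly empty intervals
\[
 C_i=\big\{w\in\R:\ (w-X_i)^2+Y_i\leq(w-X_j)^2+Y_j\ \text{ for all }j\big\}.
\]
Tessellations of this kind are studied in \cite{GKT22}.

\begin{theorem}[Coarsening for $d=1$]\label{T.one}
Let $d=1$ and
\[
 \ell=\ell(t):=\Big(\frac{t^a}{\kappa\sigma^a}\Big)^{\frac1{2a+1}} .
\]
Then, in distribution with respect to the vague topology,
\[
 \frac1\ell\sum_{x\in\Z}\eta_t(x)\,\delta_{x/\ell}\ \longrightarrow\ \rho_c\,dX+\sigma\sum_i|C_i|\,\delta_{X_i}\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{proof}
\step{1} We claim that
\begin{equation}\label{eq:cell}
 u_t(x)=\sigma\,\big|\{w\in\R:\ x\text{ minimizes }y\mapsto\sigma(w-y)^2+th(y)\text{ on }\Z\}\big| .
\end{equation}
Since $\Delta x^2=1$, the function $V(x)=\Psi_t(x)+\sigma x^2$ is the greatest convex minorant on $\Z$ of $th(x)+\sigma x^2$, and $u_t=\Delta V$. A site $x$ is a minimizer in \eqref{eq:cell} if and only if it is a contact point and
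\[
 V(x)-V(x-1)\leq2\sigma w\leq V(x+1)-V(x).
\]
These $w$ form an interval of length $\Delta V(x)/\sigma$. Off the contact set both sides of \eqref{eq:cell} vanish.

\step{2} By \eqref{eq:tail} we have $\ell F(\sigma\ell^2Y/t)\to Y^a$ for every $Y\geq0$. Therefore the point processes
\[
 \Pi_t=\big\{(x/\ell,\ th(x)/(\sigma\ell^2)):x\in\Z\big\}
\]
converge in law to $\Pi$. Along any sequence $t\to\infty$ we may assume, by Skorokhod's representation theorem, that they converge almost surely.

Let $X_t(w)$ and $X(w)$ be the first coordinate of a point of $\Pi_t$ and of $\Pi$, respectively, that minimizes $(w-X)^2+Y$. The sublevel sets of this function are compact, and the minimizer in $\Pi$ is unique for all but countably many $w$. For these $w$ we have $X_t(w)\to X(w)$. All these functions of $w$ are nondecreasing, and $X(w)\to\pm\infty$ as $w\to\pm\infty$. Hence \eqref{eq:cell} and dominated convergence give, for $\varphi\in C_c(\R)$,
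\[
 \frac1\ell\sum_xu_t(x)\varphi(x/\ell)=\sigma\int\varphi(X_t(w))\,dw\ \longrightarrow\ \sigma\sum_i|C_i|\varphi(X_i).
\]

\step{3} Under $\P$ the variables $\zeta_t(x)$ are i.i.d., with a law that does not depend on $t$. By the law of large numbers they contribute $\rho_c\int\varphi$. By Theorem \ref{T.main} the contribution of $\eta_t-\zeta_t-u_t$ tends to zero in $L^1$.
\end{proof}

Since $\ell(t)$ is proportional to $t^{a/(2a+1)}$, this is the exponent \eqref{eq:z}. It does not change at $a=2$.

\paragraph{Dimensions two and higher.}
Here each pile interacts with many others, and they all feel the same mean flux. Put
\[
 g=g(t):=\begin{cases}\dfrac{a}{\pi(a+1)}\log t,&d=2,\\[8pt] \sum_{n\geq0}P^n(0,0),&d\geq3,\end{cases}
\]
and define $\lambda=\lambda(t)$ for large $t$ by $t\,\E(\lambda-h)_+=\sigma g$. By \eqref{eq:tail},
\begin{equation}\label{eq:lambda}
 \lambda(t)\sim\Big(\frac{(a+1)\,\sigma\,g(t)}{\kappa\,t}\Big)^{\frac1{a+1}} .
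\end{equation}
In particular $\lambda$ and $\omega$ are comparable.

\begin{theorem}[Distribution of the excess mass for $d\geq2$]\label{T.high}
Let $d\geq2$ and
\[
 v_t:=\frac{t}{g(t)}\,\big(\lambda(t)-h\big)_+=\sigma\,\frac{(\lambda(t)-h)_+}{\E(\lambda(t)-h)_+}.
\]
Then $\E|\eta_t-\zeta_t-v_t|\to0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
By Theorem \ref{T.main}, and since $\E[u_t]=\E[v_t]$, it suffices to show that $\E(u_t-v_t)_+\to0$. We drop the index $t$ and set
\[
 \mu=\frac1{t\omega\log t},\qquad r=\frac{F(\lambda)^{-1/d}}{\log t}.
\]
Let $G^r$ be the Green function of the walk killed outside the Euclidean ball of radius $r$, and let $\chi=G^r(\cdot,0)/G^r(0,0)$. Then $0\leq\chi\leq\chi(0)=1$ and $\calE(\chi)=1/G^r(0,0)$. For $d=2$ it is classical that $G^r(0,0)\sim\frac2\pi\log r$ and $K_\mu(0)\sim\frac1\pi\log\frac1\mu$, see \cite{LL10}. For $d\geq3$ both quantities tend to $g$. In either case
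\begin{equation}\label{eq:green}
 \calE(\chi)\sim1/g,\qquad K_\mu(0)\sim g .
\end{equation}
We also note that $gv\leq t\lambda$ and $thv=v(t\lambda-gv)$. Hence
\begin{equation}\label{eq:v}
 g\|v\|^2\leq\sigma t\lambda,\qquad t\,\E[hv]=\sigma t\lambda-g\|v\|^2 .
\end{equation}

\step{1} Let $\calJ(\Phi)=\sigma\E[\Phi]-\frac12\calD(\Phi)$. For every bounded stationary field $\Phi\leq th$ we have
\[
 \calJ(\Phi)\leq\calJ(\Psi)+\langle u,\Phi-\Psi\rangle=\calJ(\Psi)+\langle u,\Phi-th\rangle\leq\calJ(\Psi).
\]
As in the homogenization of perforated domains \cite{CM82}, we build a competitor from capacitary potentials:
\[
 \Phi=t\lambda-\max_y\,gv(y)\chi(\cdot-y).
\]
It satisfies $\Phi\leq t\lambda-gv\leq th$ and $\E[\Phi]\geq t\lambda(1-Cr^dF(\lambda))=t\lambda-o(t\omega)$. Moreover $\calD(\Phi)\leq g^2\|v\|^2\calE(\chi)$ by \eqref{eq:max}. With \eqref{eq:green} and \eqref{eq:v} we obtain
\begin{equation}\label{eq:J}
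 \calJ(\Psi)\geq\sigma t\lambda-\tfrac12g\|v\|^2-o(t\omega).
\end{equation}

\step{2} We claim that $[u-v]_\mu^2=o(t\omega)$. The field $v$ is i.i.d.\ with mean $\sigma$, so
\[
 [v-\sigma]_\mu^2\leq K_\mu(0)\|v\|^2\leq g\|v\|^2+o(t\omega).
\]
Next, $[u-\sigma]_\mu^2=[\Delta\Psi]_\mu^2\leq\calD(\Psi)$. For the mixed term we use $\Delta K_\mu=\mu K_\mu-I$ and $\Psi\leq th$ to get
\[
 -\langle u-\sigma,K_\mu(v-\sigma)\rangle\leq t\,\E[hv]-\sigma\E[\Psi]+\sqrt\mu\,\|\Psi\|\,[v-\sigma]_\mu .
\]
By Lemma \ref{L.limit} the last summand is at most $C\sqrt\mu\,(t\omega)^{3/2}=o(t\omega)$. Altogether
\[
 [u-v]_\mu^2\leq-2\calJ(\Psi)+2t\,\E[hv]+g\|v\|^2+o(t\omega),
\]
and the claim follows from \eqref{eq:v} and \eqref{eq:J}.

\step{3} Fix $M>1$. Let $A=\{h\leq M\omega\}\cap\{u>v\}$ and $f=\max_{y\in A}\chi(\cdot-y)$. By \eqref{eq:max}, \eqref{eq:green} and \eqref{eq:omega},
\[
 \calD(f)+\mu\|f\|^2\leq F(M\omega)\calE(\chi)+\mu\leq\frac{C_M}{t\omega}.
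\]
Thus $\langle u-v,f\rangle\to0$ by \eqref{eq:dual} and Step 2. If $0\notin A$ and $f(0)>0$, then $h(y)\leq M\omega$ for some $0<|y|\leq r$, and the latter event is independent of $v(0)$. Hence
\[
 \E[u;A]\leq\langle u,f\rangle=\langle v,f\rangle+o(1)\leq\E[v;A]+C\sigma r^dF(M\omega)+o(1)=\E[v;A]+o(1).
\]
Finally, $\E[u;h>M\omega]\leq C/M$ by Lemma \ref{L.limit}. We conclude that $\limsup_{t\to\infty}\E(u-v)_+\leq C/M$, and we let $M\to\infty$.
\end{proof}

\paragraph{The shape of the condensate.}
For $d\geq2$ the excess is therefore carried by a fraction $F(\lambda)\sim\kappa\lambda^a$ of the sites, in piles whose height has order $t^{a/(a+1)}$ for $d\geq3$ and $(t/\log t)^{a/(a+1)}$ for $d=2$. By \eqref{eq:tail}, the law of $h/\lambda$ given $h\leq\lambda$ converges to $ay^{a-1}dy$ on $[0,1]$. Theorem \ref{T.high} then gives, for every bounded continuous $\varphi$,
\[
 \E\big[(\eta_t-\zeta_t)\,\varphi\big(h/\lambda(t)\big)\big]\ \longrightarrow\ \sigma\,a(a+1)\int_0^1\varphi(y)\,y^{a-1}(1-y)\,dy .
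\]
Seen as a function of the rate, the excess mass thus approaches the slowest rate as a self-similar wave with a Beta$(a,2)$ profile, which is the same in all dimensions $d\geq2$.

\end{document}
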